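\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Matchings of every size in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is an absolute constant $n_0$ such that, for all $d\ge1$ and all multiples $n\ge n_0$ of $2d$, every simple $d$-regular graph $G$ on $n$ vertices satisfies
\[
 m_k(G)\le m_k(H_{n,d})\qquad\text{for every }k,
\]
with strict inequality for $4\le k\le n/2$ unless $G\cong H_{n,d}$. Here $m_k$ counts matchings with $k$ edges, and $H_{n,d}$ is the disjoint union of $n/(2d)$ copies of $K_{d,d}$. Thus the Upper Matching Conjecture of Friedland, Krop and Markstr\"om has at most finitely many counterexamples over all degrees together. Davies, Jenssen and Perkins had proved the inequality when $n$ is sufficiently large in terms of $d$.
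\end{abstract}

\section{Introduction}\label{intro}

A matching in a graph is a set of pairwise disjoint edges. Let $m_k(G)$ count the matchings of $G$ with $k$ edges, and put $M_G(\lambda)=\sum_km_k(G)\lambda^k$. If $G$ is $d$-regular and has $n$ vertices, then $m_1(G)$ and $m_2(G)$ depend only on $n$ and $d$, while the later counts depend on the cycles of $G$. Does a single such graph have the most matchings of every size?

For perfect matchings, Br\'egman's permanent inequality \cite{Bregman} gives $m_{n/2}(G)\le(d!)^{n/(2d)}$ when $G$ is bipartite. Kahn and Lov\'asz extended this to all graphs; see \cite{AF}. If $2d\mid n$, the bound is attained by the disjoint union $H_{n,d}$ of $n/(2d)$ copies of $K_{d,d}$, for which
\[
 M_{H_{n,d}}(\lambda)=\Biggl(\sum_{i=0}^d\binom di^2i!\,\lambda^i\Biggr)^{n/(2d)}.
\]
Friedland, Krop and Markstr\"om \cite{FKM} conjectured that this graph maximises every coefficient. They stated their \emph{Upper Matching Conjecture} for bipartite graphs, and it is now usually posed in the following form.

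\begin{conj}\label{main-conj}
If $2d\mid n$ and $G$ is a $d$-regular graph on $n$ vertices, then $m_k(G)\le m_k(H_{n,d})$ for every $k$.
\end{conj}

We prove Conjecture~\ref{main-conj} for all but finitely many graphs and show that the maximiser is unique.

\begin{theorem}\label{mainthm}
There is an absolute constant $n_0$ with the following property. Let $d\ge1$, let $n\ge n_0$ be a multiple of $2d$, and let $G$ be a simple $d$-regular graph on $n$ vertices. Then
\[
 m_k(G)\le m_k(H_{n,d})\qquad\text{for every }k.
\]
If $4\le k\le n/2$, equality holds only when $G\cong H_{n,d}$.
\end{theorem}

The theorem imposes no relation between degree and order beyond divisibility, and it includes the densest cases $n=2d$ and $n=4d$. It does not settle the conjecture for the finitely many graphs with $n<n_0$. Our value of $n_0$ is effective, but much too large for a computer search.

Friedland, Krop and Markstr\"om \cite{FKM} verified their conjecture for $d=2$ and for $k\le4$. Carroll, Galvin and Tetali \cite{CGT} and Ilinca and Kahn \cite{IK} obtained bounds on $\log m_k(G)$ that are asymptotically sharp for large $d$. Davies, Jenssen, Perkins and Roberts \cite{DJPR17} proved that $K_{d,d}$ maximises the edge occupancy fraction at every activity, and deduced $m_k(G)\le2\sqrt n\,m_k(H_{n,d})$. By a stability argument and a local limit theorem, they removed the factor $2\sqrt n$ for $k\ge\eta n$ and $n\ge n_0(d,\eta)$ \cite{DJPR18}. The closest result to ours is due to Davies, Jenssen and Perkins \cite{DJP}, who used a cluster expansion to treat every $k$ for $n\ge n_0(d)$. Their theorem leaves an initial range of $n$ for each $d$, and so leaves infinitely many pairs $(n,d)$.

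These questions belong to the study of independent sets in regular graphs and hypergraphs. Kahn \cite{Kahn} and Zhao \cite{Zhao} found the largest total number of independent sets in a regular graph. Chang, Fang, Gao and Yang \cite{CFGY} recently did the same for regular uniform hypergraphs, proving a conjecture of Balogh, Bollob\'as and Narayanan \cite{BBN} by integrating an occupancy bound. Cohen, Perkins, Sarantis and Tetali \cite{CPST} point out that the matchings of a regular graph are the strong independent sets of its dual, a $2$-regular linear hypergraph. Integration of an occupancy bound controls weighted sums over all sizes. Our task is to isolate one size without any loss.

For large $d$ there is very little room to do this. Exchanging the ends of two edges from different components of $H_{n,d}$ destroys at most a fraction $2/d$ of the matchings of each size. We therefore need error terms that are small relative to the gap $f=\log(M_{H_{n,d}}/M_G)$, however small the gap is. The occupancy theorem says that $f$ is monotone, and the Heilmann--Lieb theorem says that it is analytic off the negative axis. By Bernstein's inequality for polynomials, these two facts force $f$ to be almost constant on the arc that matters in Cauchy's formula. This handles every $k$ at distance at least $\log^{10}n$ from $0$ and $n/2$. An expansion along paths handles small $k$, and a second use of Bernstein's inequality handles almost perfect matchings when $n/d$ is large. For almost perfect matchings in dense graphs, a spectral estimate shows that either $f$ is large or $G$ is close to $H_{n,d}$. In the latter case we compare consecutive sizes directly.

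Section~\ref{proof} deduces Theorem~\ref{mainthm} from four estimates, collected in Proposition~\ref{estimates}. These are proved in Section~\ref{est}.

\section{Preliminary}\label{prelim}

All graphs are simple and all logarithms are natural. The case $d=1$ is trivial, so we assume $d\ge2$. Put
\[
 n=2N,\qquad N=td,\qquad L=\log n,\qquad K=K_{d,d},\qquad H=H_{n,d}.
\]
Throughout, $n$ is sufficiently large and $G\not\cong H$ is a $d$-regular graph on $n$ vertices. The letters $c,C$ denote positive absolute constants that may change between occurrences. All implied constants are absolute, and $o(1)$ tends to zero with $n$ uniformly in $d$, $G$ and $k$. For $0\le k\le N$ write
\[
 h_k=m_k(H),\qquad g_k=\frac{m_k(G)}{h_k},\qquad f(\lambda)=\log\frac{M_H(\lambda)}{M_G(\lambda)}.
\]
A vertex is \emph{exposed} by a matching if it lies in none of its edges.

Heilmann and Lieb \cite{HL} proved that $M_G(\lambda)=\prod_{i=1}^N(1+\theta_i\lambda)$ with all $\theta_i\ge0$, and the same holds for any graph on $2N$ vertices. Hence $f$ is analytic near $0$ and off the negative real axis, with $f(0)=0$. The random matching at \emph{activity} $\lambda>0$ takes the value $M$ with probability proportional to $\lambda^{|M|}$. The factorisation shows that its size is distributed as a sum of independent Bernoulli variables. We use the occupancy theorem of Davies, Jenssen, Perkins and Roberts \cite{DJPR17} in the following form.

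\begin{theorem}\label{occupancy}
For every $\lambda>0$ we have $M_G'(\lambda)/M_G(\lambda)\le M_H'(\lambda)/M_H(\lambda)$. Equivalently, $f$ is nondecreasing on $[0,\infty)$.
\end{theorem}

For $1\le k<N$, let $\lambda_k$ be the activity at which the random matching of $H$ has mean size $k$, and let $\sigma_k^2$ be the variance of its size. Put
\[
 P_k=\frac{h_k\lambda_k^k}{M_H(\lambda_k)},\qquad
 \varphi_k(\alpha)=\frac{M_H(\lambda_ke^{i\alpha})}{M_H(\lambda_k)}\quad(|\alpha|\le\pi).
\]

\begin{lemma}\label{tilt}
Let $1\le k<N$ and $j=N-k$. Then
\[
 \tfrac14\min(k,j)\le\sigma_k^2\le\min(k,j),\qquad
 \lambda_k\ge n^{-2},\qquad
 \frac1{\lambda_k}\le\frac{j(1+j/t)}k.
\]
Moreover $P_k\ge c/\sigma_k$ and $|\varphi_k(\alpha)|\le e^{-\sigma_k^2\alpha^2/5}$. Consequently
\begin{equation}\label{crude}
 \int_{-\pi}^{\pi}|\varphi_k(\alpha)|\,\mathrm d\alpha\le CP_k,
 \qquad g_k\le C\sigma_ke^{-f(\lambda_k)}.
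\end{equation}
\end{lemma}

\begin{proof}
Put $z=1/\lambda_k$, and let $Y$ count the exposed vertices on one side of one component of $H$. Its mean is $y=j/t$, and its variance is $v=\sigma_k^2/t$. As $Y$ is a sum of $d$ independent Bernoulli variables, $v\le\min(y,d-y)$ and $\E(Y-y)^3\le v$. The formula for $M_K$ gives $(u+1)^2\Pr(Y=u+1)=z(d-u)\Pr(Y=u)$. Thus $\E[Y^2\phi(Y)]=z\E[(d-Y)\phi(Y+1)]$ for every function $\phi$. Taking $\phi(u)=1$ and $\phi(u)=u-y$ gives
\[
 \E Y^2=z(d-y),\qquad \E Y^2=\E(Y-y)^3+(2y+z)v\le(1+2y+z)v.
\]
Since $\E Y^2\ge\max(y,y^2)$, we obtain $1/v\le3/y+1/(d-y)$. This proves the variance bounds. Also $z\le y(1+y)/(d-y)=j(1+j/t)/k$. Each edge lies in the random matching with probability at most $\lambda_k$, so $\lambda_k\ge k/(Nd)\ge n^{-2}$.

By Darroch's theorem \cite{Darroch}, an integer mean of a sum of independent Bernoulli variables is a mode. Chebyshev's inequality and $\sigma_k\ge1/2$ now give $P_k\ge c/\sigma_k$. Multiplying the Bernoulli characteristic functions gives $|\varphi_k(\alpha)|\le\exp(-\sigma_k^2(1-\cos\alpha))$, and $1-\cos\alpha\ge\alpha^2/5$. Finally, $m_k(G)\lambda_k^k\le M_G(\lambda_k)$ gives $g_k\le e^{-f(\lambda_k)}/P_k$.
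\end{proof}

The next lemma lets us turn the monotonicity of $f$ into an estimate at complex activities.

\begin{lemma}\label{bernstein}
Let $a>0$ and $D\ge1$. Suppose that $\phi$ is analytic on the closed unit disc, that $|\phi|\le e^Da$ there, and that $|\phi|\le a$ on one radius of the disc. Then
\[
 |\phi(w)-\phi(0)|\le CD^2|w|\,a\qquad\text{for }|w|\le\frac1{2D^2}.
\]
\end{lemma}

\begin{proof}
We may assume that the radius is $[-1,0]$. Let $T$ be the Taylor polynomial of $\phi$ of degree $m=\lceil2D\rceil$. Cauchy's estimates give $|\phi-T|\le e^Da2^{-m}\le a$ for $|w|\le1/2$. Hence $|T|\le2a$ on $[-1/2,0]$.

Bernstein's inequality \cite[Section~5.5]{Ransford} states that a polynomial of degree at most $m$ bounded by $1$ on $[-1,1]$ is bounded at $u\in\mathbb C$ by $\max_\pm|u\pm\sqrt{u^2-1}|^m$. With $u=1+4w$ it gives $|T(w)|\le2a(1+C\sqrt{|w|})^m$ for $|w|\le1/2$. Thus $|\phi|\le Ca$ on the disc $|w|\le1/(2D^2)$. Apply the Schwarz lemma to $\phi-\phi(0)$ on that disc.
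\end{proof}

Efron \cite{Efron} proved that if $U_1,\dots,U_r$ are independent integer variables with log-concave laws and $\Phi$ is nondecreasing in each coordinate, then $\E[\Phi(U_1,\dots,U_r)\mid\sum U_i=u]$ is nondecreasing in $u$. Taking $\Phi$ to be a product, or the negative of a product, gives the following statement about convolutions.

\begin{lemma}\label{efron}
For $1\le i\le r$, let $a_i$ be a summable log-concave sequence whose support is an interval of $\mathbb Z$ or of $\frac12+\mathbb Z$. Let $s_i=a_i\phi_i$ with $\phi_i\ge0$. If all the $\phi_i$ are nondecreasing, then $(s_1*\dots*s_r)/(a_1*\dots*a_r)$ is nondecreasing on the support of the denominator. The same holds with ``nonincreasing'' in both places.
\end{lemma}

Our sequences will vanish at negative arguments. To compare the quotient at $j$ and $j+1$, we then need monotonicity of the $\phi_i$ only on $[0,j+1]$.

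\section{Proof of Theorem~\ref*{mainthm}}\label{proof}

We measure the distance from $G$ to $H$ by counting walks. Let $\gamma_1,\dots,\gamma_n\in[-1,1]$ be the adjacency eigenvalues of $G$ divided by $d$, so that $\sum\gamma_i^2=2t$. For $m\ge2$ put
\[
 \Delta_m=\begin{cases}\sum_i\gamma_i^m&m\text{ odd},\\[2pt] 2t-\sum_i\gamma_i^m&m\text{ even},\end{cases}
 \qquad\qquad \eps=\Delta_3+\Delta_4 .
\]
Then $0\le\Delta_m\le2t$ and $\Delta_2=0$. The number of ordered triangles is $d^3\Delta_3$. Call a walk $(v_0,v_1,v_2,v_3)$ \emph{open} if $v_0$ and $v_3$ are not adjacent. There are $d^4\Delta_4$ open walks. If there were none, induction would show that the ends of every walk of odd length are adjacent. Every component would then be complete bipartite, contrary to $G\not\cong H$. Hence
\begin{equation}\label{epsrange}
 d^{-4}\le\eps\le4t .
\end{equation}

\begin{prop}\label{estimates}
The following hold for sufficiently large $n$.
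\begin{enumerate}
\item We have $f(n^{-2})\ge n^{-9}$. Also $g_k\le1$ for $k\le3$, and $g_k<1$ for $4\le k\le n^{1/4}$.
\item If $t\le L^{28}$, then $f(1)\ge c\min(1,\eps d^{1/80})\log d$.
\item If $\min(k,N-k)\ge L^{10}$, then $1-g_k=(1+o(1))\bigl(1-e^{-f(\lambda_k)}\bigr)>0$.
\item If $t\ge L^{28}$ and $1\le N-k<L^{10}$, then $g_k<1$.
\end{enumerate}
\end{prop}

The proposition is proved in Section~\ref{est}. It leaves the almost perfect matchings of dense graphs. To treat these, we first show that a graph with small $\eps$ is close to a copy of $H$.

\begin{lemma}\label{partition}
If $t\eps\le1/16$, there is a copy $H'$ of $H$ on $V(G)$ with $|E(G)\setminus E(H')|\le4t^2\eps d^2$.
\end{lemma}

\begin{proof}
Call a pair $(A,B)$ of disjoint $d$-sets a \emph{block} if at most $\eps d^2$ pairs in $A\times B$ are non-edges of $G$. By regularity, at most $2\eps d^2$ edges leave $A\cup B$. Let $W,W'$ be the vertex sets of two blocks, and put $s=\min(|W'\cap W|,|W'\setminus W|)$. The complete bipartite graph of the second block has at least $sd/2$ edges between $W'\cap W$ and $W'\setminus W$. All but at most $\eps d^2$ of them are edges of $G$ leaving $W$. Therefore
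\begin{equation}\label{overlap}
 s\le6\eps d<d/2 .
\end{equation}

Suppose that fewer than $t$ blocks have been chosen, and let $R$ be the set of vertices in none of them. Then $|R|\ge2d$, and at most $2t\eps d^2\le d^2/8$ edges leave $R$. So at least $d$ vertices $u\in R$ have at least $d/2$ neighbours in $R$.

Write $\Gamma(u)$ for the neighbourhood of $u$. For an ordered edge $(u,v)$, let $\eta(u,v)$ be the number of nonadjacent pairs in $\Gamma(u)\times\Gamma(v)$ plus $d|\Gamma(u)\cap\Gamma(v)|$. The sum of $\eta$ over all ordered edges is $\eps d^4$. Hence $\eta(u,v)\le\eps d^2$ for some $u$ as above and some $v\in\Gamma(u)$. Take $A=\Gamma(u)$, and extend $\Gamma(v)\setminus A$ to a $d$-set $B$ disjoint from $A$. Then $(A,B)$ is a block with at least $d/2$ vertices in $R$. By \eqref{overlap}, it meets each earlier block in at most $6\eps d$ vertices.

After choosing $t$ blocks, replace every repeated occurrence of a vertex by a vertex that has not been used. There are at most $3t^2\eps d$ replacements, and each creates at most $d$ non-edges. The resulting copy $H'$ of $H$ has at most $t\eps d^2+3t^2\eps d^2$ edges outside $G$. The lemma follows because $G$ and $H'$ have equally many edges.
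\end{proof}

When $G$ is close to $H$, the ratio $g_k$ is almost nonincreasing near $k=N$. The error is proportional to the distance between the two graphs.

\begin{lemma}\label{step}
Suppose that $G$ has $y$ edges outside a copy $H'$ of $H$ on $V(G)$. If $j=N-k\ge0$ and $4j+8\le d$, then
\[
 g_k\le\Bigl(1+\frac{16t(j+1)^3y}{d^2}\Bigr)g_{k-1}.
\]
\end{lemma}

\begin{proof}
Let $\nu(u)$ count the matchings of $H$ that expose $2u$ vertices. For a matching $F\subseteq E(G)\setminus E(H')$, let $\mu_F(u)$ count the matchings $M$ of $G$ that expose $2u$ vertices and satisfy $M\setminus E(H')=F$. We claim that
\begin{equation}\label{fixedF}
 \frac{\mu_F(j+1)}{\nu(j+1)}\ge\Bigl(1-\frac{(j+1)|F|}d\Bigr)\frac{\mu_F(j)}{\nu(j)} .
\end{equation}

Obtain $G_i$ from the $i$th component of $H'$ by deleting the vertices of $F$ and keeping only the edges of $G$. Let $s_i(u)$ count the matchings of $G_i$ that expose $2u$ vertices. Here $u$ ranges over $\mathbb Z$ or $\frac12+\mathbb Z$, according to the parity of $|V(G_i)|$, and $\mu_F=s_1*\dots*s_t$. A matching counted by $s_i(u)$ has at least $d-|F|-u$ edges that can be removed. Since $G_i$ is bipartite, at most $\lfloor(u+1)^2\rfloor$ edges can be added to a matching counted by $s_i(u+1)$. Hence, for $u\ge0$,
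\begin{equation}\label{ratio}
 \lfloor(u+1)^2\rfloor\,s_i(u+1)\ge(d-|F|-u)\,s_i(u).
\end{equation}
The sequence $\kappa(u)=m_{d-u}(K)$ satisfies $(u+1)^2\kappa(u+1)=(d-u)\kappa(u)$. It is log-concave, and its $t$-fold convolution is $\nu$. If $F=\varnothing$, then each $s_i/\kappa$ is nondecreasing, so Lemma~\ref{efron} gives \eqref{fixedF}.

Suppose that $F\ne\varnothing$, and put $\rho=d-|F|-j\ge d-(j+1)|F|$. We may assume that $\rho>0$ and $\mu_F(j)>0$. Let $a$ and $a'$ be the restrictions of $u\mapsto1/(\lfloor u\rfloor!\,\lceil u\rceil!)$ to the nonnegative points of $\mathbb Z$ and of $\frac12+\mathbb Z$. Both are log-concave, with consecutive ratios $1/\lfloor(u+1)^2\rfloor$. The number $r$ of graphs $G_i$ of odd order is even. Let $S$ be the convolution of $t$ copies of $a$, and let $S'$ be the convolution of $t-r$ copies of $a$ and $r$ copies of $a'$. We show that each of
\[
 \frac{\mu_F(u)}{\rho^uS'(u)},\qquad \frac{S'(u)}{S(u)},\qquad \frac{d^uS(u)}{\nu(u)}
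\]
is at least as large at $u=j+1$ as at $u=j$. For the first quotient this follows from \eqref{ratio} and Lemma~\ref{efron}. For the second, Vandermonde's identity gives
\[
 (a'*a')(u)=\frac1{u!^2}\binom{2u}{u-1}=\frac u{u+1}\,(a*a)(u),
\]
so Lemma~\ref{efron} applies after pairing the copies of $a'$. For the third, the lemma applies because $\kappa(u)/(d^ua(u))$ is nonincreasing. Multiplying the three inequalities gives \eqref{fixedF}.

Summing \eqref{fixedF} over $F$ yields
\begin{equation}\label{summed}
 g_k\le g_{k-1}+\frac{j+1}{d\,h_k}\sum_{uv\in E(G)\setminus E(H')}m_{k-1}(G-u-v).
\end{equation}
Fix an edge $uv$, and consider a matching of size $k-1$ that exposes $u$ and $v$. It exposes $2j+2$ vertices in all. Choose a covered neighbour $b$ of $u$, and replace the matching edge $bb'$ by $ub$. Then choose a covered neighbour $w\notin\{u,b\}$ of $v$, and replace $ww'$ by $vw$. Each step has at least $d-2j-4\ge d/2$ choices. The original matching and both choices can be recovered from the new matching and its two exposed vertices $b',w'$. Therefore
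\[
 m_{k-1}(G-u-v)\le\frac{16(j+1)^2}{d^2}\,m_{k-1}(G).
\]
Every matching of size $k-1$ in $H$ extends to one of size $k$, so $h_{k-1}\le Nh_k$. Substituting both bounds in \eqref{summed} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Parts 1 and 3 of Proposition~\ref{estimates} cover all $k\le N-L^{10}$. Part 1 and Theorem~\ref{occupancy} give $g_N=\lim_{\lambda\to\infty}e^{-f(\lambda)}<1$. By part 4, it remains to show that $g_k<1$ when
\[
 1\le N-k<L^{10}\qquad\text{and}\qquad t\le L^{28}.
\]
In this range $d\ge n/(2L^{28})$. Put $J=\lceil L^{10}\rceil$. Lemma~\ref{tilt} gives $\lambda_i\ge1$ for $N-J\le i<N$, so $f(\lambda_i)\ge f(1)$ for these $i$.

Suppose first that $\eps\ge d^{-1/80}$. Part 2 gives $f(\lambda_k)\ge c\log d$. By \eqref{crude}, we have $g_k\le C\sqrt J\,d^{-c}<1$.

Suppose now that $\eps<d^{-1/80}$. Parts 2 and 3 give
\[
 g_{N-J}\le1-\tfrac12\bigl(1-e^{-f(1)}\bigr)\le\exp\bigl(-c\,\eps d^{1/80}\bigr).
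\]
Since $t\eps=o(1)$, Lemma~\ref{partition} provides a copy of $H$ that misses at most $4t^2\eps d^2$ edges of $G$. Applying Lemma~\ref{step} at most $J$ times, we obtain
\[
 g_k\le(1+64t^3J^3\eps)^J\,g_{N-J}\le\exp\Bigl(\eps\bigl(64t^3J^4-c\,d^{1/80}\bigr)\Bigr).
\]
Here $\eps>0$ and $t^3J^4=o(d^{1/80})$, so $g_k<1$.
\end{proof}

\section{Estimates}\label{est}

To prove Proposition~\ref{estimates}, we first express $f'$ as a sum over the paths of $G$ that do not resemble paths of $K$. This gives parts 1 and 2. Parts 3 and 4 then follow from Lemma~\ref{bernstein}.

\subsection{Paths}\label{paths}

We compare the recursions on Godsil's path trees \cite{Godsil} of $G$ and $K$, in the manner of the Christoffel--Darboux identities of Heilmann and Lieb \cite{HL}. A path is a walk $\pi=(v_0,\dots,v_\ell)$ with distinct vertices, and its length is $|\pi|=\ell\ge0$. Let $\pi^-$ be $\pi$ without its last vertex, and let $d_\pi$ count the neighbours of $v_\ell$ outside $\pi$. Put $p_\pi=M_{G-\pi}/M_{G-\pi^-}$. Splitting matchings according to the edge at $v_\ell$ gives
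\begin{equation}\label{recursion}
 \frac1{p_\pi}=1+\lambda\sum_vp_{\pi v},
\end{equation}
where $v$ ranges over these $d_\pi$ neighbours.

In $K$, the quantities $p_\pi$ and $d_\pi$ depend only on $\ell\le2d-1$. Denote them by $q_\ell$ and $b_\ell=d-\lceil\ell/2\rceil$. For $\ell\ge2d$ put $q_\ell=1$ and $b_\ell=0$. Then $1/q_\ell=1+\lambda b_\ell q_{\ell+1}$ for every $\ell$. For a path $\pi$ of length $\ell$ in $G$, define
\[
 \chi(\pi)=d_\pi-b_\ell,\qquad w(\pi)=\prod_{i=0}^\ell p_{(v_0,\dots,v_i)}\,q_i .
\]
Note that $|\chi(\pi)|\le\ell$.

\begin{lemma}\label{expansion}
For every integer $\Lambda\ge1$, we have the identity of rational functions
\[
 2\lambda f'(\lambda)=\sum_{\ell=0}^{\Lambda-1}(-\lambda)^{\ell+1}\sum_{|\pi|=\ell}w(\pi)q_{\ell+1}\chi(\pi)
 +(-\lambda)^\Lambda\sum_{|\pi|=\Lambda}w(\pi^-)(p_\pi-q_\Lambda).
\]
\end{lemma}

\begin{proof}
Counting exposed vertices gives $\sum_vM_{G-v}=nM_G-2\lambda M_G'$, and likewise for $H$. Hence $2\lambda f'=\sum_v(p_{(v)}-q_0)$. Subtracting the recursions for $G$ and $K$ gives
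\[
 p_\pi-q_\ell=-\lambda p_\pi q_\ell\Bigl(\chi(\pi)q_{\ell+1}+\sum_v(p_{\pi v}-q_{\ell+1})\Bigr).
\]
Iterate this identity $\Lambda$ times.
\end{proof}

Call a walk $(v_0,\dots,v_\ell)$ \emph{good} if, for all $i<i'$, the vertices $v_i$ and $v_{i'}$ are adjacent exactly when $i'-i$ is odd. Otherwise call it \emph{bad}. A good path has $\chi(\pi)=0$, so only bad paths contribute to the first sum in Lemma~\ref{expansion}.

\begin{lemma}\label{badwalks}
There are at most $\ell^2\eps d^{\ell+1}$ bad walks of length $\ell$. At most $3\ell^4\eps d^\ell$ of them repeat a vertex.
\end{lemma}

\begin{proof}
In a bad walk, choose a pair $i<i'$ that violates the definition and has $i'-i$ minimal. If $i'-i$ is even, then $(v_i,v_{i'-1},v_{i'})$ is a triangle. If it is odd, then $(v_i,v_{i'-2},v_{i'-1},v_{i'})$ is an open walk. Call this triangle or open walk the witness. There are at most $\ell^2$ choices of $(i,i')$. Given the witness, the other vertices can be chosen one at a time, each as a neighbour of a vertex already chosen. This gives at most $\Delta_3d^3d^{\ell-2}$ or $\Delta_4d^4d^{\ell-3}$ walks for each pair, and proves the first bound.

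If a vertex outside the witness repeats one already chosen, it has at most $\ell$ choices in place of $d$. There are at most $\ell+1$ positions for it. Otherwise the repetition lies inside the witness. The witness must then be an open walk with equal ends, and there are only $\Delta_3d^3$ of those. The total is at most $\ell^2(\ell(\ell+1)+1)\eps d^\ell$.
\end{proof}

\subsection{Small activities}\label{small}

In this subsection and the next, write $x=d\lambda$.

\begin{lemma}\label{taylor}
For complex $|x|\le1/8$, the function $f$ is analytic and
\[
 f(\lambda)=\frac{\Delta_3}6x^3+\frac{\Delta_4}8x^4+O\bigl(\Delta_3|x|^4+\Delta_4|x|^5\bigr).
\]
\end{lemma}

\begin{proof}
The recursion \eqref{recursion} holds at every vertex of every graph of maximum degree at most $d$. Induction on the number of vertices shows that the matching polynomials of such graphs have no zero with $|x|\le1/8$, and that $|p_\pi|\le2$ and $|p_\pi-1|\le4|x|$. The same bounds hold for $q_\ell$.

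Apply Lemma~\ref{expansion} with $\Lambda=n$, so that its last sum is empty. Paths of length at most one are good. For $\ell=2$ we have $\chi(\pi)=-\one_{v_0\sim v_2}$, and these paths contribute $\Delta_3x^3(1+O(|x|))$. For $\ell=3$ we have $\chi(\pi)=\one_{v_0\not\sim v_3}-\one_{v_1\sim v_3}$. The first indicator equals one on $\Delta_4d^4-\Delta_3d^3$ paths, and the second on at most $\Delta_3d^4$. These paths therefore contribute $\Delta_4x^4+O(\Delta_3|x|^4+\Delta_4|x|^5)$. By Lemma~\ref{badwalks}, the longer paths contribute at most
\[
 \sum_{\ell\ge4}2\ell^3\eps(4|x|)^{\ell+1}=O(\eps|x|^5)
\]
in absolute value. Divide by $2\lambda$ and integrate from zero.
\end{proof}

\begin{proof}[Proof of part 1 of Proposition~\ref{estimates}]
At $\lambda=n^{-2}$, Lemma~\ref{taylor} and \eqref{epsrange} give $f(\lambda)\ge\eps x^4/16\ge\lambda^4/16\ge n^{-9}$.

Write $1-e^{-f}=\sum_{i\ge3}\psi_ix^i$. Since $M_H-M_G=M_H(1-e^{-f})$, we have
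\[
 h_k-m_k(G)=\sum_{i=3}^k\psi_id^ih_{k-i}.
\]
Lemma~\ref{taylor} gives $\psi_3=\Delta_3/6$ and $\psi_4=\Delta_4/8+O(\Delta_3)$. This settles $k\le3$. On the circle $|x|=t^{-1/3}/8$ we have $|f|\le C\eps/t=O(1)$. Cauchy's estimate therefore gives $|\psi_i|\le C\eps t^{-1}(8t^{1/3})^i$.

Let $4\le k\le n^{1/4}$. For $1\le i\le k$, a matching of size $i-1$ in $H$ is disjoint from at least $Nd/2$ edges. Hence $dh_{i-1}/h_i\le2k/N$. The terms with $i\ge5$ thus sum to $O(\eps d^4h_{k-4}\,t^{2/3}k/N)$, and $t^{2/3}k/N=o(1)$. Also $d^4h_{k-4}=o(d^3h_{k-3})$. We conclude that
\[
 h_k-m_k(G)=\Bigl(\frac16+o(1)\Bigr)\Delta_3d^3h_{k-3}+\Bigl(\frac18+o(1)\Bigr)\Delta_4d^4h_{k-4}>0.\qedhere
\]
\end{proof}

\subsection{Intermediate activities}\label{intermediate}

When $x$ is a small power of $d$, the weights of the relevant paths are almost constant. The sum in Lemma~\ref{expansion} then reduces to a count of closed walks. The resulting series is analogous to McCullagh's determinantal approximation for permanents \cite{McCullagh}. Here we need an error term proportional to $\eps$.

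\begin{lemma}\label{series}
Suppose that $t\le L^{28}$ and $16\le x\le d^{1/20}$. Let $p\in(0,1)$ satisfy $1/p=1+xp$, and put $\beta=1-p=xp^2$. Then
\[
 2\lambda f'(\lambda)=\frac p{1+\beta}\sum_{m\ge3}\beta^m\Delta_m+O(\eps d^{-1/3}).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\lceil d^{1/10}\rceil$. For $\ell\le2\Lambda$, let $e_\ell$ be the maximum of $|\log(p_\pi/p)|$ over the paths of length $\ell$ in $G$ and in $K$. All the numbers $p_\pi$ and $p$ lie in $[1/(1+x),1]$, so $e_\ell\le\log(1+x)$. On $u\le0$ the function $\log(1+xe^u)$ has derivative between $0$ and $x/(1+x)$. Compare its values at $\log p$ and at $\log(d^{-1}\sum_vp_{\pi v})$. Since $d-\ell\le d_\pi\le d$, the recursion \eqref{recursion} gives
\[
 e_\ell\le\frac x{1+x}\Bigl(e_{\ell+1}+\frac{2\ell}d\Bigr)\qquad(\ell<2\Lambda).
\]
Iterating $\Lambda$ times shows that, for $\ell\le\Lambda$,
\[
 e_\ell\le\frac{4x\Lambda}d+e^{-\Lambda/(1+x)}\log(1+x)=O(d^{-17/20}).
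\]
For $|\pi|=\ell<\Lambda$, both $w(\pi)/p^{2\ell+2}$ and $q_{\ell+1}/p$ are therefore $1+O(d^{-3/4})$.

Apply Lemma~\ref{expansion}. Its last sum contributes at most $2n\beta^\Lambda\le2ne^{-\Lambda/(1+x)}$ in absolute value. This decays faster than any power of $d$, so it is $O(\eps/d)$ by \eqref{epsrange}. In the first sum replace $w(\pi)q_{\ell+1}$ by $p^{2\ell+3}$. By Lemma~\ref{badwalks}, the error is $O(\Lambda^4\eps d^{-3/4})$.

For paths of length $\ell<\Lambda$ we have
\[
 \chi(\pi)=\sum_{i=0}^{\ell-1}\bigl(\one_{\ell-i\text{ odd}}-\one_{v_i\sim v_\ell}\bigr).
\]
The right side is defined for every walk and vanishes on good walks. By the second part of Lemma~\ref{badwalks}, summing over all walks instead of paths introduces an error $O(\Lambda^6\eps/d)$. Put $m=\ell-i+1$. There are $2td^{\ell+1}$ walks of length $\ell$, and $d^{\ell+1}\sum_r\gamma_r^m$ of them have $v_i\sim v_\ell$. So the $i$th term of $\chi$ sums to $(-1)^md^{\ell+1}\Delta_m$. Altogether,
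\[
 2\lambda f'(\lambda)=p\sum_{\substack{i\ge0,\ m\ge2\\ i+m\le\Lambda}}(-\beta)^i\beta^m\Delta_m+O(\eps d^{-1/3}).
\]
As $\Delta_m\le2t$, the sum of the terms with $i+m>\Lambda$ also decays faster than any power of $d$. Adding these terms and summing over $i$ proves the lemma.
\end{proof}

Every term of this series is nonnegative. We next show that long walks amplify the defect $\eps$.

\begin{lemma}\label{spectral}
For every even $m\ge4$, we have $\Delta_m+\Delta_{m+1}\ge c\min(1,m\eps)$.
\end{lemma}

\begin{proof}
We have $\Delta_m=\sum_i\gamma_i^2(1-\gamma_i^{m-2})\ge\Delta_4$, so we may assume that $\Delta_4<1/2$. Call $\gamma_i$ \emph{large} if $\gamma_i^2>1/2$. Let $u$ be the sum of $1-\gamma_i^2$ over the large eigenvalues, and let $v$ be the sum of $\gamma_i^2$ over the others. Then $\Delta_4\le u+v\le2\Delta_4<1$. The number of large eigenvalues is $2t+u-v$. Since this is an integer, $u=v\ge\Delta_4/2$. Hence
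\[
 \Delta_m\ge c\sum_{\gamma_i\text{ large}}\min\bigl(1,m(1-\gamma_i^2)\bigr)\ge c\min(1,m\Delta_4).
\]

Let $\zeta_i$ be the sign of $\gamma_i$ if $\gamma_i$ is large, and zero otherwise. For odd $r$ with $3\le r\le m+1$ we have $|\gamma_i^r-\zeta_i|\le6\gamma_i^2(1-\gamma_i^{m-2})$. For large eigenvalues this follows from $r\le3(m-2)$, and for the others from $\gamma_i^{m-2}\le1/2$. With $Z=\sum_i\zeta_i$ we obtain
\[
 |\Delta_3-Z|\le6\Delta_4,\qquad|\Delta_{m+1}-Z|\le6\Delta_m .
\]
If $Z=0$, then $\eps\le7\Delta_4$, and the bound on $\Delta_m$ suffices. If $Z\ne0$, then $\Delta_{m+1}+6\Delta_m\ge1$.
\end{proof}

\begin{proof}[Proof of part 2 of Proposition~\ref{estimates}]
In Lemma~\ref{series} we have $p\le x^{-1/2}\le1/4$. There are at least $1/(2p)$ even integers $m$ in $[1/p,3/p]$, and each has $m\ge4$ and $\beta^{m+1}\ge c$. By Lemma~\ref{spectral}, the main term in Lemma~\ref{series} is at least $c\min(1,\eps\sqrt x)$. Its error term is negligible in comparison, because $\eps\le4L^{28}$. Thus
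\[
 \lambda f'(\lambda)\ge c\min(1,\eps d^{1/80})\qquad\text{for }d^{1/40}\le d\lambda\le d^{1/20}.
\]
These activities are less than one. Integrate against $\mathrm d\lambda/\lambda$ and use Theorem~\ref{occupancy}.
\end{proof}

\subsection{Comparison of coefficients}\label{coefficients}

By part 1 of Proposition~\ref{estimates}, Theorem~\ref{occupancy} and Lemma~\ref{tilt}, we have $f(\lambda_k)\ge n^{-9}$ for $1\le k<N$. If $f(\lambda_k)>L$, then \eqref{crude} gives $g_k=o(1)$, and the conclusions of parts 3 and 4 both hold. We may therefore assume from now on that
\begin{equation}\label{frange}
 n^{-9}\le f(\lambda_k)\le L .
\end{equation}

\begin{proof}[Proof of part 3 of Proposition~\ref{estimates}]
Put $\phi(w)=f(\lambda_ke^w)$ for $|w|\le1$. Let $a=\phi(0)$ and $\psi=1-e^{-a}$. The derivative $\phi'$ is a signed sum of $n$ terms $\zeta/(1+\zeta)$ with $\operatorname{Re}\zeta\ge0$. Hence $|\phi|\le a+n\le e^{11L}a$ on the unit disc. By Theorem~\ref{occupancy}, we have $0\le\phi\le a$ on $[-1,0]$.

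Put $\alpha_0=L/\sigma_k$. Lemma~\ref{tilt} gives $\alpha_0\le2L^{-4}$. For $|\alpha|\le\alpha_0$, Lemma~\ref{bernstein} gives $|\phi(i\alpha)-a|\le CaL^{-2}$, which is $o(1)$ by \eqref{frange}. Since $ae^{-a}\le\psi$, it follows that
\begin{equation}\label{arc}
 \Bigl|1-\frac{M_G(\lambda_ke^{i\alpha})}{M_H(\lambda_ke^{i\alpha})}-\psi\Bigr|\le C\psi L^{-2}\qquad(|\alpha|\le\alpha_0).
\end{equation}

By the Heilmann--Lieb factorisation, $|M_G(\lambda_ke^{i\alpha})|$ and $|M_H(\lambda_ke^{i\alpha})|$ are nonincreasing in $|\alpha|\le\pi$. At $|\alpha|=\alpha_0$ both are at most $2e^{-L^2/5}M_H(\lambda_k)$, by Lemma~\ref{tilt} and \eqref{arc}. The same bound therefore holds for $\alpha_0\le|\alpha|\le\pi$. Cauchy's formula gives
\[
 (1-g_k-\psi)P_k=\frac1{2\pi}\int_{-\pi}^{\pi}
 \frac{(1-\psi)M_H(\lambda_ke^{i\alpha})-M_G(\lambda_ke^{i\alpha})}{M_H(\lambda_k)}\,e^{-ik\alpha}\,\mathrm d\alpha .
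\]
By \eqref{arc} and \eqref{crude}, the arc $|\alpha|\le\alpha_0$ contributes $O(\psi P_kL^{-2})$. The rest contributes $O(e^{-L^2/5})$, which is $o(\psi P_k)$ because $\psi P_k\ge n^{-10}$. Hence $1-g_k=(1+o(1))\psi$.
\end{proof}

For almost perfect matchings the variance is too small for this argument. When $t$ is large, however, the reversed polynomial of $H$ has no zeros near the circle of integration. We can then apply Lemma~\ref{bernstein} to the whole circle at once.

\begin{proof}[Proof of part 4 of Proposition~\ref{estimates}]
Put $j=N-k$ and $R=L^{14}$, so that $t\ge R^2$. Define
\[
 Q_G(z)=\sum_{i=0}^Nm_{N-i}(G)\Bigl(\frac zN\Bigr)^i=\prod_{i=1}^N\Bigl(\theta_i+\frac zN\Bigr),
\]
and define $Q_H$ in the same way. For real $z>0$ we have $Q_G(z)/Q_H(z)=e^{-f(N/z)}$. Write $Q_H(z)=h_N\prod_i(1+a_iz)$ with $a_i>0$. Then $\sum a_i=h_{N-1}/(Nh_N)=1$. The $a_i$ form $t$ identical groups, so each is at most $1/t$. Consequently
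\begin{equation}\label{QH}
 \log\frac{Q_H(z)}{h_N}=z+O(1)\qquad(|z|\le2R).
\end{equation}

We next bound $Q_G$ on the disc $|z|\le R$. By Lemma~\ref{tilt}, the number $z_k=N/\lambda_k$ is at most $4L^{10}\le R/2$. Theorem~\ref{occupancy} and \eqref{frange} give $0\le f(N/z)\le L$ for $z\ge R/2$. Thus the concave function $U(z)=\log(Q_G(z)/h_N)$ satisfies $U(z)=z+O(L)$ on $[R/2,2R]$. Put
\[
 S=U'(R)=\sum_i\frac1{N\theta_i+R},\qquad V=-U''(R)=\sum_i\frac1{(N\theta_i+R)^2}.
\]
Comparison with the chords over $[R/2,R]$ and $[R,2R]$ gives $S=1+O(L/R)$. On $[R,2R]$ we have $-U''\ge V/4$, so $U(2R)\le U(R)+SR-R^2V/8$. Hence $R^2V=O(L)$. Apply $\log|1+\zeta|\le\operatorname{Re}\zeta+|\zeta|^2/2$ with $\zeta=(z-R)/(N\theta_i+R)$, and sum over $i$. For complex $|z|\le R$ this gives
\[
 \log\frac{|Q_G(z)|}{h_N}\le U(R)+S\operatorname{Re}(z-R)+2R^2V=\operatorname{Re}z+O(L).
\]

Together with \eqref{QH}, this shows that $\Psi=1-Q_G/Q_H$ is analytic and satisfies $|\Psi|\le n^C$ on $|z|\le R$. Theorem~\ref{occupancy} and \eqref{frange} give $0\le\Psi\le\Psi(0)$ on $[0,R]$, and $\Psi(0)\ge n^{-10}$. Apply Lemma~\ref{bernstein} to $w\mapsto\Psi(Rw)$ with $a=\Psi(0)$ and $D=CL$. Since $z_k/R\le4L^{-4}$, we obtain
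\[
 |\Psi(z)-\Psi(0)|\le C\Psi(0)L^{-2}\qquad(|z|=z_k).
\]
Finally, extract the coefficient of $z^j$ from $Q_H-Q_G=Q_H\Psi$ on this circle. We have $|Q_H(z_ke^{i\alpha})|=Q_H(z_k)|\varphi_k(\alpha)|$ and $h_k(z_k/N)^j=P_kQ_H(z_k)$. Therefore
\[
 |1-g_k-\Psi(0)|\,P_k\le C\Psi(0)L^{-2}\int_{-\pi}^{\pi}|\varphi_k(\alpha)|\,\mathrm d\alpha .
\]
By \eqref{crude}, $1-g_k=(1+o(1))\Psi(0)>0$.
\end{proof}

All four parts of Proposition~\ref{estimates} have now been established.

\end{document}
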